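# Clustering and degree in sparse random intersection graphs: the full range of degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the first-order asymptotics of the degree-dependent clustering coefficient of the sparse active random $s$-intersection graph, for degrees that may grow with the graph and under a first moment condition only. The coefficient is a sum of two terms. One is a finite-size version of the formula of Bloznelis [*Ann. Appl. Probab.* **23** (2013) 1254–1289], and the other is the clustering coefficient of a graph with independent edges. When set sizes follow a fixed law, the $k^{-1}$ scaling holds throughout the sublinear range if and only if the vertex weights have tail $o(t^{-3/2})$. For a power law we obtain the asymptotics for every $2\le k\le n-1$. If the exponent satisfies $2<\gamma<5/2$, the scaling breaks down at degrees of order $n^{\gamma-2}/\ln n$. In the power-law case the asymptotics also hold in a single realization, simultaneously for all degrees present, and vertex by vertex above the sharp threshold $(\ln n/\ln\ln n)^2$.

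## 1. Introduction

In many real networks, the probability $\alpha^{[k]}$ that two neighbors of a vertex of degree $k$ are adjacent decreases with $k$, often like $k^{-1}$ [7, 15]. Bloznelis [2] explained this by means of the active random intersection graph of Godehardt and Jaworski [10]. In this model, vertices receive random sets of attributes and are adjacent when they share at least $s$ of them.

Theorem 2.4 of [2] gives the limit of $\alpha^{[k]}$ for fixed $k$ under a second moment condition, and it is suggested there that a first moment might suffice. For $s=1$ this follows from the local limit theorem of Kurauskas [14]. In both papers the number $n$ of vertices tends to infinity before $k$ does. However, a power-law graph has degrees as large as a power of $n$, and these results say nothing about such degrees.

Here we treat all degrees, for every fixed $s\ge1$. We remove the second moment condition, show that a second term enters the formula at large degrees, and determine exactly when this term can be neglected. We then prove that the formula describes the realized graph as well.

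Results are stated and compared with earlier work in Section 2, and proved in Section 3.

Limits are taken as $m,n\to\infty$, where $m$ is the number of attributes and $n=n_m$. They may be taken along subsequences. We write $u\simeq u'$ if $u/u'\to1$, and $u\asymp u'$ if the ratio is bounded away from $0$ and $\infty$. "Whp" means with probability $1-o(1)$. Positive constants $c,C$ may change from line to line. They never depend on $m$, on the degree or on the set size under consideration.

## 2. Active intersection graph

Fix $s\ge1$ and let $W$ be a set of $m$ attributes. Let $D_1,\dots,D_n\subset W$ be independent random sets. The size $X_i=|D_i|$ has distribution $P=P_m$ and, given its size, $D_i$ is uniformly distributed. In the graph $G_s(n,m,P)$, vertices $v_i,v_j$ are adjacent, written $v_i\sim v_j$, if $|D_i\cap D_j|\ge s$. As in [2], $s$-subsets of $W$ are called *joints*. Put
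$$M=\binom ms,\qquad Y_i=\binom{X_i}s,\qquad a=\mathbf EY_1,\qquad Z_i=Y_i\sqrt{n/M}.$$
We use the following conditions:

- **(i)** $Z_1$ converges in distribution to a random variable $Z$;
- **(ii)** $\mathbf EZ_1\to\mu:=\mathbf EZ\in(0,\infty)$;
- **(iii)** $M/n\to\beta\in(0,\infty)$.

Under (iii) we write $\nu=\mu/\sqrt\beta=\lim na/M$.

Let $d(v)$ be the degree of $v$ and let $\pi_k=\mathbf P(d(v_1)=k)$. The local clustering coefficient $\mathrm{cl}(v)$ is the number of triangles containing $v$, divided by $\binom{d(v)}2$. We study
$$\alpha^{[k]}=\mathbf P\big(v_2\sim v_3\mid v_1\sim v_2,\ v_1\sim v_3,\ d(v_1)=k\big)=\mathbf E\big(\mathrm{cl}(v_1)\mid d(v_1)=k\big).$$

### 2.1. Clustering coefficient and degree

Let $p(x,x')$ be the probability that independent uniform subsets of $W$ of sizes $x,x'$ share at least $s$ elements. Consider the graph in which, given $X_1,\dots,X_n$, edges appear independently with probabilities $p(X_i,X_j)$. Let $B_k$ be the value of $\alpha^{[k]}$ for that graph, and put
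$$A_k=\frac aM\,\frac{n-k}k\,\frac{\pi_{k-1}}{\pi_k}.$$

**Theorem 2.1.** *Assume* (i) *and* (ii). *For each $\varepsilon>0$ there is $C$ such that, for all large $m$ and all $2\le k\le n-1$,*
$$|\alpha^{[k]}-A_k-B_k|\le\varepsilon(A_k+B_k)+C/n.\tag{2.1}$$
*If* (iii) *also holds, then $\alpha^{[k]}\simeq A_k+B_k$ for every sequence $k=k_m$ with*
$$2\le k=o(n),\qquad \ln\pi_k=o(n),\tag{2.2}$$
*and in particular whenever $2\le k=o(n/\ln n)$.*

Condition (2.2) covers the degrees that actually occur. Indeed, the maximal degree is $o_P(n)$, and with probability at least $1-1/n$ no vertex has a degree $k$ with $\pi_k<n^{-3}$.

**Corollary 1.** *Assume* (i), (ii) *and $M/n\to\beta\in(0,\infty]$. Let $p_k=\mathbf E\,e^{-\mu Z}(\mu Z)^k/k!$. For every fixed $k\ge2$,*
$$\alpha^{[k]}\to\frac1k\,\frac\mu{\sqrt\beta}\,\frac{p_{k-1}}{p_k}.$$

This is Theorem 2.4 of [2] without the second moment condition. The case $s=1$, $\beta<\infty$ is due to Kurauskas [14]. Results for fixed $k$ in related models are given in [5, 6].

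For large degrees both terms can be made explicit. Let $\Pi_\lambda$ be a Poisson variable with mean $\lambda$, and define $\phi$ by $\phi(\lambda^s/s!)=\mathbf P(\Pi_\lambda\ge s)$. For $s=1$ we have $\phi(u)=1-e^{-u}$. Put
$$\Phi(k)=\frac\nu k+\frac{n^2}{k^2}\,\mathbf E\Big[\phi\Big(\frac{kZ_2}{\mu n}\Big)\phi\Big(\frac{kZ_3}{\mu n}\Big)\phi\Big(\frac{Z_2Z_3}n\Big)\Big].\tag{2.3}$$
Call a sequence $k=k_m$ *regular* if $k\to\infty$, $k=o(n)$ and $\ln\pi_k=o(k)$.

**Theorem 2.2.** *Assume* (i)–(iii) *and let $k$ be regular. Then $A_k\simeq\nu/k$ and $\alpha^{[k]}\simeq\Phi(k)$. Moreover, conditionally on $d(v_1)=k$, we have $\mathrm{cl}(v_1)/\Phi(k)\to1$ in probability.*

The first term of (2.3) accounts for triangles whose three vertices share a joint. The second accounts for triangles closed because the two neighbors have large attribute sets. The classification of triangles by their witnessing attributes goes back to [13]; see also [1, 3]. For $s\ge2$ there are intermediate types of triangles, and they must be controlled uniformly in the set sizes. This is done in Lemma 2.

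### 2.2. The range of the $k^{-1}$ scaling

We now let the set sizes come from a fixed law:

- **(iv)** $X_1=\min\{\xi,m\}$, where the integer-valued variable $\xi\ge0$ does not depend on $m$ and $0<\mathbf E\binom\xi s<\infty$.

Conditions (iii) and (iv) imply (i) and (ii) with $Z=\beta^{-1/2}\binom\xi s$. Maxima over empty sets are taken to be zero.

**Theorem 2.3.** *Assume* (iii) *and* (iv). *The following are equivalent:*

(a) *$t^{3/2}\,\mathbf P(Z>t)\to0$ as $t\to\infty$;*

(b) *$\alpha^{[k]}\simeq A_k$ for every sequence $k$ satisfying* (2.2);

(c) *$\max\{|d(v)\,\mathrm{cl}(v)-\nu|:\ d(v)\ge\ln^2n\}=o_P(1)$.*

Next we consider a power law:

- **(v)** $t^{\gamma-1}\mathbf P(Z>t)\to b$ as $t\to\infty$, for some $b>0$ and $\gamma>2$.

For $2<\gamma<3$ put $\sigma=b(\gamma-1)/\mu$ and
$$I(w)=\int_0^\infty\!\!\int_0^\infty\frac{\phi(z)\phi(z')\phi(wzz')}{(zz')^{\gamma}}\,dz\,dz',\qquad K=\frac{(s!)^{\gamma-2}\,\Gamma(s(3-\gamma))}{(\gamma-2)\,(s-1)!}.$$
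Let $Q(\theta)=\mathbf P(\mathrm{Bin}(\xi,\theta)\ge s)$. This function is continuous and strictly increasing on $[0,1]$.

**Theorem 2.4.** *Assume* (iii)–(v). *Every sequence with $k\to\infty$ and $k=o(n)$ is regular, and* (a), (b) *below hold for such sequences.*

(a) *If $\gamma>5/2$, then $\alpha^{[k]}\simeq\nu/k$.*

(b) *If $2<\gamma\le5/2$, then*
$$\alpha^{[k]}\simeq\frac\nu k+\sigma^2\Big(\frac k{\mu n}\Big)^{2\gamma-4}I\Big(\frac{\mu^2n}{k^2}\Big).\tag{2.4}$$
*In particular,*
$$\alpha^{[k]}\simeq\frac\nu k+\begin{cases}\sigma^2K\,n^{2-\gamma}\ln(n/k^2),&k=o(\sqrt n),\\ \sigma^2K^2\,n^{5-2\gamma}(k/\mu)^{2\gamma-6},&\sqrt n=o(k).\end{cases}\tag{2.5}$$

(c) *Let instead $k/n\to\kappa\in(0,1]$, and define $\theta$ by $Q(\theta)=\min\{\kappa,Q(1)\}$. Then*
$$n\alpha^{[k]}\to\frac1{\beta Q(\theta)^2}\sum_{i=0}^s\binom si\theta^i(1-\theta)^{s-i}\Big(\mathbf E\Big[\binom\xi s\mathbb I_{\{\mathrm{Bin}((\xi-s)_+,\theta)\ge s-i\}}\Big]\Big)^2.\tag{2.6}$$

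Together with Corollary 1, this covers all $2\le k\le n-1$. For $\gamma<5/2$, the $k^{-1}$ scaling ends at $k\asymp n^{\gamma-2}/\ln n$. It is followed by a logarithmic plateau up to $\sqrt n$, and then by the decay $k^{2\gamma-6}$. For $\gamma=5/2$, the product $k\alpha^{[k]}$ moves from $\nu$ to $\nu+\mu\sigma^2K^2$ as $k$ passes $\sqrt n$.

Stegehuis, van der Hofstad and van Leeuwaarden [16, Section 4.4] predicted the $k^{-1}$ scaling for this model by a heuristic variational argument. Theorem 2.4 confirms the prediction for $\gamma\ge5/2$. For $\gamma<5/2$ it shows that the scaling fails at sublinear degrees of larger order than $n^{\gamma-2}/\ln n$. The shape of the second term of (2.5) is known from the hidden-variable and erased configuration models [11, 17]. A transition at $5/2$, with a different curve, occurs in hyperbolic random graphs [8, 16].

**Remark 1.** The term $C/n$ in (2.1) cannot be dropped. Under (iii)–(v), take $k=n-1$ and $Q(1)<1$. Then $n\alpha^{[k]}$ and $nB_k$ both tend to $\mu^2/Q(1)^2$, while $nA_k\to\nu(1-Q(1))/Q(1)>0$.

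### 2.3. Clustering in the realized graph

Put $\ell=\ln n/\ln\ln n$.

**Theorem 2.5.** *Assume* (i)–(iii) *and $\mathbf EZ_1^{1+\delta}=O(1)$ for some $\delta>0$. If $k_m/\ell^2\to\infty$, then*
$$\max_{v:\ d(v)\ge k_m}\Big|\frac{\mathrm{cl}(v)}{\Phi(d(v))}-1\Big|=o_P(1).$$

Let $n_k$ be the number of vertices of degree $k$, and let $\bar\alpha^{[k]}$ be the average of $\mathrm{cl}(v)$ over them.

**Theorem 2.6.** *Assume* (iii)–(v).

(a) *The threshold $\ell^2$ is sharp. For every $C_*>0$ there is $\varepsilon>0$ such that whp some vertex has $d(v)\ge C_*\ell^2$ and $\mathrm{cl}(v)\ge(1+\varepsilon)\Phi(d(v))$.*

(b) *We have*
$$\max_{k\ge2:\ n_k>0}\big|\bar\alpha^{[k]}/\alpha^{[k]}-1\big|=o_P(1).$$

The threshold is caused by joints that belong to about $\ell$ vertices. The resulting cliques were studied in [4].

### 2.4. Concluding remarks

Bounded sequences $s=s_m$ reduce to fixed $s$ by passing to subsequences. We do not treat $s\to\infty$ or the passive graph of [2]. We also do not claim that the moment condition of Theorem 2.5 is optimal.

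## 3. Proofs

We first prove three general lemmas, then study a vertex with a given number of attributes, and finally deduce the theorems.

For sizes $x,x',x_i\in[s,m]$ we write $y=\binom xs$, $y'=\binom{x'}s$ and $y_i=\binom{x_i}s$. Note that $y\asymp x^s$ and $M\asymp m^s$. Throughout, $m$ is large.

### 3.1. General lemmas

The function $\phi$ is continuous and increasing, and $\phi(u)\le\min\{1,u\}$. Also $\phi(u)/u\to1$ as $u\to0$, and $\phi(u)\to1$ as $u\to\infty$. Hence $u'\simeq u$ implies $\phi(u')\simeq\phi(u)$.

For an integer $H\ge0$ we have
$$\binom Hs-s\binom H{s+1}\le\mathbb I_{\{H\ge s\}}\le\binom Hs.\tag{3.1}$$
Suppose that $H$ is random, $0<\lambda=O(1)$, and $\mathbf E\binom Hr\simeq\lambda^r/r!$ for every fixed $r\ge1$. Then
$$\mathbf P(H\ge s)\simeq\mathbf P(\Pi_\lambda\ge s)\asymp\lambda^s.\tag{3.2}$$
Along subsequences with $\lambda\to0$ this follows from (3.1). Along subsequences where $\lambda$ has a positive limit it follows by the method of moments.

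**Lemma 1.** *Let $\lambda=xx'/m$.*

(a) *$(1-\lambda)yy'/M\le p(x,x')\le yy'/M$.*

(b) *$p(x,x')\ge c\min\{1,yy'/M\}$.*

(c) *If $\lambda\to\infty$, then $p(x,x')\to1$. If $x,x'=o(m)$, then $p(x,x')\simeq\phi(yy'/M)$.*

*Proof.* The size $H$ of the intersection satisfies $\mathbf E\binom Hr=\binom xr\binom{x'}r/\binom mr\le\lambda^r/r!$. So (a), which is a form of Lemma 6 of [2], follows from (3.1).

For (b) we may assume $\lambda>1/2$. Decrease the sizes one unit at a time, keeping them at least $s$, until $\lambda\in(1/4,1/2]$. Then use (a) and the monotonicity of $p$.

The first claim of (c) follows from $\mathbf{Var}H\le\mathbf EH=\lambda$. For the second, pass to a subsequence on which $\lambda$ has a limit in $[0,\infty]$. The limits $0$ and $\infty$ are covered by (a) and the first claim. Otherwise $x,x'\to\infty$, and (3.2) applies. ∎

**Lemma 2.** *Let $D_1,D_2,D_3$ have fixed sizes $x_1,x_2,x_3\in[s,m]$. Let $T$ be the probability that $v_1,v_2,v_3$ form a triangle, and put*
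$$J=y_1y_2y_3/M^2,\qquad\hat T=p_{12}p_{13}p_{23},\qquad p_{ij}=p(x_i,x_j).$$
*For every $\varepsilon>0$ there are $\delta,C_1>0$, depending only on $\varepsilon$ and $s$, such that*
$$|T-J-\hat T|\le\varepsilon(J+\hat T)+C_1J\,\mathbb I_{\{y_1y_2y_3>\delta M\}}.$$

*Proof.* Put $\rho=x_1x_2x_3/m$. Then $y_1y_2y_3/M\asymp\rho^s$ and $J\asymp\rho^s/m^s$. By (3.1), the probability that $|D_1\cap D_2\cap D_3|\ge s$ lies between $(1-\rho)J$ and $J$.

A triangle with $|D_1\cap D_2\cap D_3|=i<s$ yields four disjoint sets: one of size $i$ contained in all the $D_j$, and one of size $s-i$ in each pairwise intersection. By the union bound, this has probability at most
$$m^{3s-2i}\prod_{j=1}^3(x_j/m)^{2s-i}=\rho^{2s-i}m^{-s}\le CJ\rho^{s-i}.$$
Using also Lemma 1(a), we obtain
$$|T-J|+\hat T\le C(\rho+\rho^s)J.$$
This handles small and bounded $\rho$. It remains to prove that $T\simeq\hat T$ when $\rho\to\infty$.

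By symmetry assume $x_1\le x_2\le x_3$. Put $\lambda=x_2x_3/m$, $H=|D_2\cap D_3|$ and $\mathcal B=\{v_1\sim v_2,\ v_1\sim v_3\}$. Conditioning on $D_1$ gives $\mathbf P(\mathcal B)=p_{12}p_{13}$. Passing to subsequences, we have two cases.

*Case $\lambda\to\infty$.* The probability $\mathbf P(\mathcal B\mid D_2,D_3)$ is a function $f(H)$. We claim that $f$ is nondecreasing. Take $w\in D_2\setminus D_3$ and $w'\in D_3\setminus D_2$, and replace $w'$ by $w$ in $D_3$. This does not affect the sets $D_1$ that contain both or neither of $w,w'$. The remaining ones come in pairs $S\cup\{w\}$, $S\cup\{w'\}$. Let $u_i$ and $u_i'$ be the indicators of $|S\cap D_2|+i\ge s$ and $|S\cap D_3|+i\ge s$. The contribution of the pair changes by
$$(u_1u_1'+u_0u_0')-(u_1u_0'+u_0u_1')=(u_1-u_0)(u_1'-u_0')\ge0,$$
which proves the claim. Nondecreasing functions of $H$ are positively correlated, so $T=\mathbf Ef(H)\mathbb I_{\{H\ge s\}}\ge\hat T$. On the other hand, $T\le\mathbf P(\mathcal B)=\hat T/p_{23}$, and $p_{23}\to1$.

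*Case $\lambda=O(1)$.* Now $x_1=\rho/\lambda\to\infty$ and $x_3=\lambda m/x_2=o(m)$. Put $\lambda_j=x_1x_j/m\le\lambda$ for $j=2,3$. Fix $r\ge1$ and an $r$-set $R$, and condition on $R\subset D_2\cap D_3$. Given $D_1$, the events $v_1\sim v_2$ and $v_1\sim v_3$ remain independent.

With probability $1-o(1)$ we have $D_1\cap R=\emptyset$. In that case (3.2), applied inside $W\setminus R$, shows that $v_1\sim v_j$ has probability $(1+o(1))p_{1j}\asymp\lambda_j^s$. For $1\le i\le s$, the case $\min\{s,|D_1\cap R|\}=i$ contributes to the probability of $\mathcal B$ at most
$$C(x_1/m)^i(\lambda_2\lambda_3)^{s-i}=C\rho^{-i}(\lambda_2\lambda_3)^s=o(p_{12}p_{13}).$$
Thus $\mathbf P(\mathcal B\mid R\subset D_2\cap D_3)\simeq\mathbf P(\mathcal B)$. Summing over $R$ gives
$$\mathbf E\Big(\binom Hr\Bigm|\mathcal B\Big)\simeq\mathbf E\binom Hr\simeq\frac{\lambda^r}{r!}.$$
By (3.2), $\mathbf P(H\ge s\mid\mathcal B)\simeq p_{23}$, that is, $T\simeq\hat T$. ∎

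The next lemma is a simple variant of Freedman's inequality [9].

**Lemma 3.** *Let $k\le n$, and let $\zeta_1,\dots,\zeta_k\in[0,n]$ be adapted to a filtration $(\mathcal F_j)$, with $\mathbf P(\zeta_j>L)\le2n^{-8}$. Put $S=\sum\zeta_j$ and $S^*=\sum\mathbf E(\zeta_j\mid\mathcal F_{j-1})$. For $0<\varepsilon<1$ and $t>0$,*
$$\mathbf P(|S-S^*|>\varepsilon S^*+t+1)\le2e^{-\varepsilon t/L}+4n^{-6}.$$

*Proof.* Define $\tilde S,\tilde S^*$ in the same way from $\min\{\zeta_j,L\}$. Then $\mathbf P(S\ne\tilde S)\le2n^{-7}$, and $S^*-\tilde S^*\ge0$ has mean at most $2n^{-6}$. Since $e^u\le1+u+u^2$ for $|u|\le1$, successive conditioning gives
$$\mathbf E\exp\big\{\varepsilon L^{-1}\big(\pm(\tilde S-\tilde S^*)-\varepsilon\tilde S^*\big)\big\}\le1.$$
Markov's inequality completes the proof. ∎

### 3.2. A vertex with a given number of attributes

Assume (i) and (ii). Then $Y_1/a=Z_1/\mathbf EZ_1$ is uniformly integrable, so
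$$\tau(h):=\sup_m\mathbf E\big[a^{-1}Y_1\mathbb I_{\{Y_1>ha\}}\big]\to0\qquad\text{as }h\to\infty.$$
Since $Y_1$ is an integer, this forces $a\ge c$. Also $a^2/M\asymp1/n$.

Put $q=q(x)=\mathbf Ep(x,X_2)$. For $x\ge s$, let $\alpha(x)$ be the probability of $v_2\sim v_3$ given $v_1\sim v_2$ and $v_1\sim v_3$, when $|D_1|=x$. Define
$$A(x)=\frac aM\,\frac{1-q}q,\qquad B(x)=q^{-2}\,\mathbf E\big[p(x,X_2)p(x,X_3)p(X_2,X_3)\big].$$

**Lemma 4.** (a) *We have $c\min\{1,ya/M\}\le q\le ya/M$. If $ya/M\to0$, then $q\simeq ya/M$.*

(b) *For each $\varepsilon>0$ there is $C$ such that, for large $m$ and all $s\le x\le m$,*
$$|\alpha(x)-A(x)-B(x)|\le\varepsilon\big(A(x)+B(x)\big)+C/n.$$

(c) *Assume also* (iii). *If $s\le x=o(m)$ and $k\simeq nq(x)$, then $A(x)\simeq\nu/k$ and $\alpha(x)\simeq\Phi(k)$.*

*Proof.* (a) The upper bound follows from Lemma 1(a). Restricting to $Y_2\le ha$ with $h\ge1$ and using Lemma 1(b), we get
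$$q\ge ch^{-1}(1-\tau(h))\min\{1,ya/M\}.$$
If $ya/M\to0$, the same restriction and Lemma 1(a) give $q\ge(1-\tau(h)-o(1))ya/M$. In both bounds take $h$ large.

(b) Let $\varepsilon<1$ and $J(x)=ya^2/(Mq)^2$. Averaging Lemma 2 over $X_2,X_3$ and dividing by $q^2$ gives
$$|\alpha(x)-J(x)-B(x)|\le\varepsilon\big(J(x)+B(x)\big)+C_1J(x)\,a^{-2}\,\mathbf E\big[Y_2Y_3\mathbb I_{\{yY_2Y_3>\delta M\}}\big].\tag{3.3}$$
Choose $h$ with $2C_1\tau(h)\le\varepsilon$. By (a) and $a\ge c$, we can choose $\delta_1\in(0,\delta/h^2]$ such that $ya^2/M\le\delta_1$ implies $A(x)\le J(x)\le(1+\varepsilon)A(x)$. For such $x$, the indicator in (3.3) forces $\max\{Y_2,Y_3\}>ha$, so the last term is at most $\varepsilon J(x)$. Hence
$$|\alpha(x)-A(x)-B(x)|\le5\varepsilon\big(A(x)+B(x)\big).$$
If $ya^2/M>\delta_1$, then (a) gives
$$J(x)+A(x)\le C\max\{1/y,\ ya^2/M^2,\ a/M\}\le Ca^2/M\le C/n,$$
and the claim again follows from (3.3).

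(c) By (a), $k\simeq\nu y=o(n)$ and $A(x)\simeq\nu/k$. So (b) gives $\alpha(x)\simeq\nu/k+B(x)$. By uniform integrability there is $\delta_m\to0$ with
$$\mathbf P(X_1>\delta_mm)=o(1/n).\tag{3.4}$$
The event $\max\{X_2,X_3\}>\delta_mm$ contributes $o(1/n)\cdot O(k/n)$ to the expectations in $B(x)$ and in (2.3). On its complement the two integrands agree up to a uniform factor $1+o(1)$, by Lemma 1(c). Therefore $B(x)=(1+o(1))(\Phi(k)-\nu/k)+o(1/k)$. ∎

Under (iii) we have $a\asymp1$. Consequently $nq\asymp y$ and $A(x)\le C$ for all $s\le x\le m$.

**Lemma 5.** *Assume* (i)–(iii). *Let $k/2\le nq(x)\le2k$, and condition on $|D_1|=x$ and $d(v_1)=k$.*

(a) *If $k\to\infty$, then $\mathrm{cl}(v_1)/\alpha(x)\to1$ in probability.*

(b) *Suppose that, for some $\delta\in(0,1]$ and $\eta_0>0$, the law $P$ satisfies*
$$\mathbf EZ_1^{1+\delta}=O(1),\qquad\mathbf P(X_1\le mn^{-\eta_0})=1.\tag{3.5}$$
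*Then for each $\varepsilon>0$ there are $c,k_0>0$ such that, for large $m$ and all $k\ge k_0$,*
$$\mathbf P\big(|\mathrm{cl}(v_1)/\alpha(x)-1|>\varepsilon\big)\le e^{-c\sqrt k\ln k}+n^{-2}.$$

*Proof.* Condition also on $D_1$ and on the set of neighbors of $v_1$. Their attribute sets $U_1,\dots,U_k$ are independent, each distributed as $D_2$ given $v_2\sim v_1$. Let $N$ be the number of adjacent pairs among them. Then $\mathbf EN=\binom k2\alpha(x)$.

Mark each $U_i$ with a uniformly chosen joint $R_i\subset U_i\cap D_1$. By symmetry, the marks are independent and uniform on the $y\asymp k$ joints of $D_1$. Sets with equal marks are adjacent, so $\alpha(x)\ge1/y\ge c/k$.

We need two bounds. In both, $X,Y$ denote unconditioned copies of $X_1,Y_1$, and we use $y/(qM)\le C$. Let $U$ be a fixed set. If $U_2\sim U$ and $R_2\not\subset U$, then $U_2\setminus R_2$ meets $U$. A union bound over the joints of $D_1$ gives
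$$\mathbf P(U_2\sim U,\ R_2\not\subset U)\le C\,\mathbf E\big[Y\min\{1,X|U|/m\}\big].\tag{3.6}$$
A union bound over one joint and $r$ further elements of $D_1$ gives, for $t\in(0,1]$,
$$\mathbf P\big(|U_1\cap D_1|\ge s+r,\ |U_1|\le tm\big)\le\frac{ya}{qM}\binom xrt^r\le C(ext/r)^r.\tag{3.7}$$
Put $g(U)=\mathbf P(U_2\sim U)$. By (3.6),
$$g(U)\le(|U\cap D_1|/x)^s+C\,\mathbf E\big[Y\min\{1,X|U|/m\}\big].\tag{3.8}$$

(a) Fix $\varepsilon\in(0,1)$. By (3.4), $\mathbf P(|U_1|>\delta_mm)=o(1/k)$. Apply (3.7) with $t=\delta_m$ and $r=\lceil\varepsilon x\rceil$, and then use (3.8) and uniform integrability. We find that $g(U_1)\le2\varepsilon$ with probability $1-o(1/k)$. Hence
$$\mathbf{Var}N\le k^2\alpha(x)+k^3\mathbf Eg(U_1)^2\le(2\varepsilon+o(1))k^3\alpha(x).$$
Since $(\mathbf EN)^2\ge ck^3\alpha(x)$, Chebyshev's inequality applies.

(b) Since $\mathbf EN\ge ck$, it suffices to bound the probability of $|N-\mathbf EN|>4\varepsilon(\mathbf EN+k)$ for $\varepsilon\in(0,1)$.

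Put $\eta=\delta\eta_0/2$. For $|U|\le mn^{-\eta_0}$, the right side of (3.6) is at most $Cn^{-2\eta}\,\mathbf EYX^\delta\le Cn^{-2\eta}$. Use (3.7) with $t=n^{-\eta_0}$ and $r=r_0+\lceil xn^{-\eta}\rceil$, where $r_0$ is a large constant. Together with (3.8), this gives a constant $C_0$ such that
$$\mathbf P\big(kg(U_1)>C_0(1+kn^{-\eta})\big)\le n^{-8}.\tag{3.9}$$
By Chernoff's bound, for $L\ge6C_0(1+kn^{-\eta})$ we have
$$\mathbf P(U_j\text{ is adjacent to more than }L\text{ of the other }U_i)\le n^{-8}+2^{-L}.\tag{3.10}$$

*Case $k\ge\ln^3n$.* Take $L=6C_0(1+kn^{-\eta})+12\ln n$ and $t=\varepsilon k$. Then $t/(L\ln n)\to\infty$. Apply Lemma 3 to $\zeta_j=\#\{i<j:U_i\sim U_j\}$, for which $S=N$ and $S^*=\sum_i(k-i)g(U_i)$. Apply it again to $\zeta_i=(k-i)g(U_i)$, for which $S^*=\mathbf EN$. The hypotheses hold by (3.10) and (3.9). The required probability is therefore at most $n^{-2}$.

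*Case $k_0\le k<\ln^3n$.* Write $N=N'+N''$, where $N'$ counts the pairs with equal marks. If $R_1\ne R_2$ and $R_2\subset U_1$, then $|U_1\cap D_1|>s$. So (3.6), and (3.7) with $r=1$, give
$$k^2\,\mathbf P(U_1\sim U_2,\ R_1\ne R_2)\le Ck^3n^{-2\eta}\le n^{-\eta}.$$
In particular, $\mathbf EN=k^2/(2y)+O(1)$.

Let $r_1=\lceil3/\eta\rceil$. With probability at least $1-n^{-3}$, there are no $r_1$ disjoint pairs among those counted by $N''$. Then a maximal matching provides at most $2r_1$ vertices covering all such pairs. By (3.10) with $L=\varepsilon k/(2r_1)$,
$$\mathbf P(N''>\varepsilon k)\le n^{-3}+k\big(n^{-8}+2^{-\varepsilon k/(2r_1)}\big).$$

Next, $N'=\sum_R\binom{\zeta_R}2$, where $\zeta_R$ is the multiplicity of the mark $R$. These multiplicities are independent Poisson variables with mean $k/y\asymp1$, conditioned to have sum $k$. We may remove this conditioning at the cost of a factor $C\sqrt k$ in probabilities.

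Put $h=\sqrt k$, $\vartheta=(\ln h)/h$ and $\chi_R=\binom{\zeta_R}2\mathbb I_{\{\zeta_R\le h\}}$. Then
$$\mathbf P(\max_R\zeta_R>h)\le y(C/h)^h,\qquad y\,\mathbf E\chi_R=k^2/(2y)+o(k)\quad\text{as }k\to\infty.$$
For $3\le j\le h$ we have $\vartheta\binom j2\le\frac12j\ln j$, and so $\mathbf E\chi_R^2e^{\vartheta\chi_R}\le C$. It follows that $\mathbf Ee^{\pm\vartheta(\chi_R-\mathbf E\chi_R)}\le e^{C\vartheta^2}$, whence
$$\mathbf P\Big(\Big|\sum_R(\chi_R-\mathbf E\chi_R)\Big|>\varepsilon k\Big)\le2\exp\{-\varepsilon\vartheta k+C\vartheta^2y\}.$$
Since $\vartheta k=\frac12\sqrt k\ln k$, we get $\mathbf P(|N'-k^2/(2y)|>2\varepsilon k)\le e^{-c\sqrt k\ln k}$ for $k\ge k_0$. Combining the bounds for $N'$ and $N''$ finishes the proof. ∎

### 3.3. Clustering coefficient and degree

Given $X_1=x$, the degree $d(v_1)$ is $\mathrm{Bin}(n-1,q)$. Chernoff's bound reads
$$\mathbf P(d(v_1)=k\mid X_1=x)\le e^{-k(u-1-\ln u)},\qquad u=(n-1)q/k.\tag{3.11}$$
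For every $\varepsilon>0$, uniform integrability gives $\mathbf P(q(X_1)>\varepsilon)=o(1/n)$. Hence the maximal degree is $o_P(n)$.

*Proof of Theorem 2.1.* Given $X_1=x$, the event $\{v_1\sim v_2,\ v_1\sim v_3,\ d(v_1)=k\}$ has probability $\binom{n-3}{k-2}q^k(1-q)^{n-1-k}$, both in $G_s(n,m,P)$ and in the graph with independent edges. Requiring also $v_2\sim v_3$ multiplies it by $\alpha(x)$ and by $B(x)$, respectively. Write $\mathbf E_k$ and $\mathbf P_k$ for conditioning on $d(v_1)=k$. Then
$$\alpha^{[k]}=\mathbf E_k\alpha(X_1),\qquad B_k=\mathbf E_kB(X_1),\qquad A_k=\mathbf E_kA(X_1).\tag{3.12}$$
The last identity holds because, with $q=q(X_1)$,
$$\mathbf E_k\frac{1-q}q=\frac{\mathbf E\,q^{k-1}(1-q)^{n-k}}{\mathbf E\,q^k(1-q)^{n-1-k}}=\frac{n-k}k\,\frac{\pi_{k-1}}{\pi_k}.$$
Now (2.1) follows from Lemma 4(b).

Assume (iii) and (2.2). For each $\varepsilon>0$, (3.11) gives $\mathbf P_k(q(X_1)>\varepsilon)\le e^{-cn}/\pi_k\to0$. Hence $nA_k\to\infty$, and the term $C/n$ is negligible. Finally, $q(X_1)\asymp1/n$ with probability bounded away from zero, so $\pi_k\ge c(c/n)^k$. Thus $k=o(n/\ln n)$ implies (2.2). ∎

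*Proof of Corollary 1.* By Lemma 4(a), $nq(X_1)$ converges in distribution to $\mu Z$. Hence $\pi_j\to p_j>0$ for every $j$, and $A_k$ has the stated limit. If $ya/M\to0$, then
$$B(x)\le(1+o(1))\,a^{-2}\,\mathbf E\big[Y_2Y_3\min\{1,Y_2Y_3/M\}\big]\to0,$$
by uniform integrability and $a^2/M\to0$. Since $B(x)\le1$ and $Y_1a/M=o_P(1)$, we get $B_k\to0$. ∎

*Proof of Theorem 2.2.* By (3.11) and regularity, for each $\varepsilon>0$ there is $c>0$ such that, for large $m$,
$$\mathbf P_k\big(|nq(X_1)/k-1|>\varepsilon\big)\le e^{-ck}.\tag{3.13}$$
Thus, outside an event of $\mathbf P_k$-probability $o(1/k)$, we have $nq(X_1)\simeq k$ and $X_1=o(m)$, uniformly. Since $\alpha(x)$ and $A(x)$ are bounded, the claims follow from (3.12), Lemma 4(c) and Lemma 5(a). ∎

*Proof of Theorem 2.3.* Assume (a). Then, as $u\to\infty$,
$$\mathbf E\big[Z\min\{1,Z/u\}\big]=\int_0^u\frac{2t}u\,\mathbf P(Z>t)\,dt+\int_u^\infty\mathbf P(Z>t)\,dt=o(u^{-1/2}).$$
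By (iv), the same bound holds for $Y_1$ and $Z_1$, uniformly in $m$. With $u=M/y$, Lemma 1(a) and $q\asymp1/u$ give
$$B(x)\le Cy^{-1}u\big(\mathbf E[Y_1\min\{1,Y_1/u\}]\big)^2.$$
For large $u$ this is at most $\varepsilon A(x)$, and for bounded $u$ it is $O(1/n)$. As $nA_k\to\infty$ under (2.2), we get $B_k=o(A_k)$, which proves (b). Similarly, for $k=o(n)$,
$$0\le k\Phi(k)-\nu\le\frac nk\Big(\mathbf E\Big[Z_1\min\Big\{1,\frac{kZ_1}{\mu n}\Big\}\Big]\Big)^2\to0.\tag{3.14}$$
Since $\mathbf EZ^{5/4}<\infty$, statement (c) follows from Theorem 2.5, which is proved independently below.

Now suppose that (a) fails. Summation over dyadic intervals shows that $\mathbf P(t_j<Z\le2t_j)\ge ct_j^{-3/2}$ for some sequence $t_j\to\infty$. By (iii) we can choose $m=m_j$ with $n\simeq t_j^2$. Let $\mathcal S$ be the set of sizes $x$ with $t_j<y/\sqrt\beta\le2t_j$. For $k\in[\mu t_j/2,\,3\mu t_j]$, restricting (2.3) to $X_2,X_3\in\mathcal S$ gives
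$$k\Phi(k)-\nu\ge c\,n^2k^{-1}\,\mathbf P(X_1\in\mathcal S)^2\ge c_1>0.$$

Given $X_1\in\mathcal S$, we have $d(v_1)=(1+o_P(1))nq(X_1)$, and this lies in the above interval whp. So some $k$ in the interval has $\pi_k\ge ct_j^{-5/2}$. These values of $k$ form a regular sequence, and by Theorem 2.2 statement (b) fails.

By Lemmas 4(c) and 5(a), given $X_1\in\mathcal S$ we also have $d(v_1)\,\mathrm{cl}(v_1)\ge\nu+c_1/2$ and $d(v_1)\ge\ln^2n$ whp. The number of vertices with size in $\mathcal S$ is binomial, with mean tending to infinity. By Markov's inequality, whp at least one of them satisfies both inequalities. So (c) fails. ∎

*Proof of Theorem 2.4 and Remark 1.* Let $k\to\infty$, $k=o(n)$ and $0<\varepsilon<1/10$. By (v), the event $|\mu Z/k-1|\le\varepsilon$ has probability at least $ck^{1-\gamma}$. On this event $|nq(X_1)/k-1|\le2\varepsilon$, and Stirling's formula gives
$$\mathbf P(d(v_1)=k\mid X_1)\ge\frac{((n-k)q)^k}{k!}(1-q)^n\ge e^{-\varepsilon k}.$$
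Hence $k$ is regular and $\alpha^{[k]}\simeq\Phi(k)$. Part (a) follows from (3.14).

(b) Put $u=\mu n/k\to\infty$ and $F(z,z')=\phi(z/u)\phi(z'/u)\phi(zz'/n)$. We evaluate $\mathbf EF(Z_2,Z_3)$. Errors of size $o(1/(un))$ contribute $o(1/k)$ to $\Phi(k)$ and may be ignored. Since $\mathbf P(\xi>m)=o(1/n)$, we may replace $Z_2,Z_3$ by independent copies of $Z$.

We compare the law of $Z$ with the measure $\Lambda(dz)=b(\gamma-1)z^{-\gamma}dz$ on $(0,\infty)$. Given $\varepsilon$, choose $h$ such that their tails beyond $h$ agree within a factor $1\pm\varepsilon$. As $F$ is nonnegative and nondecreasing in each variable, its two integrals over $(h,\infty)^2$ agree within a factor $(1\pm\varepsilon)^2$.

On $\{z\le h\}$ use $F\le(un)^{-1}z^2\,z'\phi(z'/u)$. For both measures, the integral of $z^2$ over $(0,h]$ is finite and the integral of $z'\phi(z'/u)$ tends to zero. So this region is negligible, and so is $\{z'\le h\}$. Finally,
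$$\iint F\,d\Lambda\,d\Lambda=b^2(\gamma-1)^2u^{2-2\gamma}I(u^2/n),$$
which gives (2.4).

The function $\phi$ is the distribution function of $\Gamma_s^s/s!$, where $\Gamma_s$ is a gamma variable with shape $s$. Therefore
$$\int_0^\infty\phi(z)z^{1-\gamma}dz=(\gamma-2)^{-1}\,\mathbf E(\Gamma_s^s/s!)^{2-\gamma}=K.$$
By dominated convergence, $I(w)\simeq K^2w$ as $w\to0$. For large $w$, substitute $t=wzz'$ to get
$$I(w)=w^{\gamma-1}\int_0^\infty\phi(t)t^{-\gamma}G(t/w)\,dt,\qquad G(r)=\int_0^\infty\phi(z)\phi(r/z)\frac{dz}z.$$
The bound $\phi(z)\le\min\{1,z\}$ gives $G(r)\le r(2+|\ln r|)$. Integrating over $r/\varepsilon\le z\le\varepsilon$ for a lower bound, we see that $G(r)\simeq r\ln(1/r)$ as $r\to0$. By dominated convergence, $I(w)\simeq Kw^{\gamma-2}\ln w$ as $w\to\infty$. This proves (2.5).

(c) If $x/m\to t$, then $q(x)\to Q(t)$. The $n$th root of $q^k(1-q)^{n-1-k}$ then has upper limit at most $Q(t)^\kappa(1-Q(t))^{1-\kappa}$, with $0^0=1$, and converges to this value if $0<t<1$. This continuous function of $t$ has its unique maximum on $[0,1]$ at $\theta$. By (v), $X_1/m$ lies in any fixed subinterval of $(0,1)$ with probability at least $cn^{1-\gamma}$. Bayes' formula now gives $\mathbf P_k(|X_1/m-\theta|>\varepsilon)\le e^{-cn}$. By (3.12), it remains to evaluate $\alpha(x)$ for $x/m\to\theta$.

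Fix $x_2,x_3\ge s$. Then $|D_2\cap D_3|=s$ with probability $(1+o(1))y_2y_3/M$, and $|D_2\cap D_3|>s$ with probability $o(1/M)$. In the limit, the elements of $D_2\cup D_3$ belong to $D_1$ independently with probability $\theta$. Conditioning on $i=|D_1\cap D_2\cap D_3|$ gives
$$MT\to\sum_{i=0}^s\binom si\theta^i(1-\theta)^{s-i}\prod_{j=2,3}y_j\,\mathbf P\big(\mathrm{Bin}(x_j-s,\theta)\ge s-i\big).$$
Since $MT\le y_2y_3$, dominated convergence yields (2.6). For $\theta=1$, both $MT$ and $M\hat T$ tend to $y_2y_3$. Together with (3.12), this gives Remark 1. ∎

### 3.4. The realized graph

*Proof of Theorem 2.5.* We may assume $\delta\le1$. For small $\eta_0>0$, Markov's inequality gives $\mathbf P(X_1>mn^{-\eta_0})=o(1/n)$. Replace every set of size above $mn^{-\eta_0}$ by the empty set. Whp the graph does not change. Conditions (i)–(iii) persist with the same $Z$, and $\Phi(k)$ changes by $o(1/k)$, uniformly in $k$. So we may assume (3.5). We call this the truncated model.

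By (3.11), the probability that some $v_i$ has $d(v_i)\ge k_m$ and $|nq(X_i)/d(v_i)-1|>\varepsilon$ is at most $n\sum_{k\ge k_m}e^{-ck}=o(1)$. By Lemma 4(c), $\alpha(X_i)/\Phi(d(v_i))\to1$ in probability, uniformly over the vertices of degree at least $k_m$. Since $\sqrt{k_m}\ln k_m/\ln n\to\infty$, Lemma 5(b) and a union bound finish the proof. ∎

*Proof of Theorem 2.6.* (a) Let $V'=\{v_i:\ 2C_*\ell^2\le\nu Y_i\le3C_*\ell^2\}$. By (v) and Chernoff's bound, whp $|V'|\ge n^{2/5}$ and $d(v_i)\simeq\nu Y_i$ uniformly on $V'$.

For $v\in V'$, mark its neighbors as in Lemma 5. Let $N_h(v)$ count the pairs of neighbors with a common mark of multiplicity at most $h$. Given $\varepsilon'>0$, fix $h$ large. Pass to independent Poisson multiplicities as before, and apply Hoeffding's inequality to the $y\asymp\ell^2$ bounded summands. The failure probability is $e^{-c\ell^2}=o(1/n)$, so whp
$$N_h(v)\ge(1-\varepsilon')\,\nu\,d(v)/2\qquad\text{for all }v\in V'.$$

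Next we find a clique. Fix $x_0\ge s$ with $\mathbf P(\xi=x_0)>0$, and let $V''$ be the set of vertices of size $x_0$. Whp $|V''|\asymp n$. Condition on all the sizes. Choose a uniform joint from the set of each vertex of $V''$, and from the sets of $\lfloor n^{2/5}\rfloor$ vertices of $V'$. These choices are independent and uniform among the $M$ joints, and those made in $V'$ are distinct whp.

A given joint is chosen by at least $j=\lfloor\ell/3\rfloor$ vertices of $V''$ with probability at least $(c/j)^j=n^{-1/3+o(1)}$. For distinct joints these events are negatively correlated, because multinomial counts are negatively associated [12]. By Chebyshev's inequality, whp some $v\in V'$ has $j$ pairwise adjacent neighbors.

At most $hj$ of the pairs among these neighbors are counted in $N_h(v)$. Since $d(v)\le4C_*\ell^2$,
$$d(v)\,\mathrm{cl}(v)\ge\frac2{d(v)}\Big(N_h(v)+\binom j2-hj\Big)\ge(1-\varepsilon')\nu+\frac1{40C_*}.$$
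By Theorems 2.2 and 2.4, $k\Phi(k)\to\nu$ for $k\asymp\ell^2$. Taking $\varepsilon'$ small proves (a).

(b) By Corollary 1, Theorems 2.2 and 2.4, and the bound $o_P(n)$ on the maximal degree, two statements suffice:

1. For fixed $k$, $\bar\alpha^{[k]}$ converges in probability to the limit in Corollary 1.
2. For any $k_m\to\infty$, $\bar\alpha^{[k]}/\Phi(k)\to1$ in probability, uniformly over $k\ge k_m$ with $n_k>0$.

Condition (v) gives a bounded moment of order $1+\delta$. So we may prove both statements in the truncated model.

Fix $k$. Resampling $D_i$ changes each of $n_k$ and $\sum_{v:\,d(v)=k}\mathrm{cl}(v)$ by at most one plus the sum of the old and new degrees of $v_i$. Also $\mathbf Ed(v_1)^2\le C(1+\mathbf EY_1^2)=o(n)$. By the Efron–Stein inequality, both variances are $o(n^2)$. The means are $n\pi_k$ and $n\pi_k\alpha^{[k]}$, and statement 1 follows.

Theorem 2.5 gives statement 2 for $k\ge\ln^3n$, so let $k_m\le k<\ln^3n$. The proof of regularity in Theorem 2.4 applies to the truncated model in this range. Hence (3.13) holds uniformly in $k$.

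Call a vertex $v$ of degree $k$ *bad* if $|\mathrm{cl}(v)/\Phi(k)-1|>\varepsilon$, and let $b_k$ be the number of such vertices. By (3.13) and Lemmas 4(c) and 5(b), $\mathbf Eb_k\le n\pi_kk^{-6}$. By Markov's inequality, whp
$$b_k<n\pi_kk^{-4}\qquad\text{for all }k_m\le k<\ln^3n.\tag{3.15}$$
In particular, $b_k=0$ whenever $n\pi_k\le k^4$.

Suppose that $n\pi_k>k^4$. There are $O(k)$ sizes $x$ with $k/2\le nq(x)\le2k$. By (3.13) we can choose one of them so that the number $L_k$ of vertices of size $x$ and degree $k$ satisfies $\mathbf EL_k\ge cn\pi_k/k\ge ck^3$.

Condition on nonadjacent sets $D_1,D_2$ of size $x$, and let $q'$ be the probability that $v_3$ is adjacent to both $v_1$ and $v_2$. No joint of $D_1$ lies in $D_2$, so (3.6) gives $q'\le Cqn^{-2\eta}$, with $\eta$ as in Lemma 5. Thus $nq'\le n^{-\eta}$. Summing over the number $j$ of common neighbors, we bound the probability that $d(v_1)=d(v_2)=k$ by
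$$\sum_{j=0}^k\frac{(nq')^j}{j!}\Big(\frac{(nq)^{k-j}}{(k-j)!}\Big)^2(1-2q+q')^{n-2-2k}\le\Big(\frac{(nq)^k}{k!}e^{-nq}\Big)^2e^{5nq'+Ck^2/n}.$$
This is at most $(1+Cn^{-\eta})\,\mathbf P(d(v_1)=k\mid X_1=x)^2$. There are at most $kL_k$ ordered adjacent pairs among the vertices counted by $L_k$. Therefore
$$\mathbf{Var}L_k\le(k+1)\mathbf EL_k+Cn^{-\eta}(\mathbf EL_k)^2,$$
and $\mathbf P(L_k<\mathbf EL_k/2)\le C(k^{-2}+n^{-\eta})$. These probabilities sum to $o(1)$ over the range of $k$.

Since $n_k\ge L_k$, we conclude from (3.15) that whp $b_k\le Ck^{-3}n_k$ for every $k$ in the range. As $\mathrm{cl}(v)\le1$ and $\Phi(k)\ge\nu/k$, it follows that $|\bar\alpha^{[k]}/\Phi(k)-1|\le\varepsilon+Ck^{-2}$ whenever $n_k>0$. This proves statement 2. ∎
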